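\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Ding's correspondence for expanding Lorenz maps]
{A short proof of Ding's correspondence for expanding Lorenz maps, in its exact form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding's Theorem A asserts a bijection between the proper completely invariant closed sets of an expanding Lorenz map and its renormalizations. Cholewa and Oprocha showed that, as printed, it is false. We prove the exact statement: the sets correspond bijectively to the renormalizations that are first return maps and have no fixed point. The proof uses only monotonicity, compactness and connectedness. Two linear examples show that neither condition can be dropped. Corrected forms of Ding's Theorems B and C follow.
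\end{abstract}

\maketitle

\section{Statement and background}

\subsection*{Definitions}
Let $I=[a,b]$ and $a<c<b$. A \emph{Lorenz map} $f$ of $I$ is continuous and strictly increasing on $[a,c)$ and on $(c,b]$, with one-sided limits $f(c-)=b$ and $f(c+)=a$. It is \emph{expanding} if the points that eventually reach $c$ are dense. Throughout, $f$ is an expanding Lorenz map. No smoothness is assumed.

As in \cite{D}, $c$ counts as the two points $c-$ and $c+$. Thus $f(c)=\{a,b\}$, and $c$ is a preimage of both $a$ and $b$. An \emph{orbit} is a sequence with $x_{n+1}\in f(x_n)$. It is determined by $x_0$ until it meets $c$. For an interval $V$ with nonempty interior, $N(V)$ is the least $n\ge0$ with $c\in f^n(V)$.

A set $E$ is \emph{completely invariant} if $f(E)=E=f^{-1}(E)$. Since $f$ is onto (Lemma~\ref{push}), this means that every orbit either lies in $E$ or misses $E$. Let $\E$ be the family of completely invariant closed sets other than $\emptyset$ and $I$.

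A \emph{renormalization} of $f$ is a Lorenz map $g=(f^\ell,f^r)$ of an interval $[u,v]\ne I$ that equals $f^\ell$ on $[u,c)$ and $f^r$ on $(c,v]$, where $\ell,r>1$. The pair $(f^\ell,f^r)$ is the \emph{first return map} to an interval around $c$ if the first return time is $\ell$ on the left half, including $c-$, and $r$ on the right half, including $c+$. For a renormalization this says that the sets
\begin{equation}\label{tower}
f^i([u,c-])\quad(0<i<\ell),\qquad f^j([c+,v])\quad(0<j<r)
\end{equation}
miss $[u,v]$. We call a renormalization \emph{regular} if it is the first return map to $[u,v]$ and has no fixed point.

\begin{theorem}\label{main}
For $E\in\E$ put
\begin{equation}\label{data}
\begin{aligned}
p&=\sup\{x\in E:x<c\}, & \ell&=N((p,c)), & v&=f^\ell(c-),\\
q&=\inf\{x\in E:x>c\}, & r&=N((c,q)), & u&=f^r(c+).
\end{aligned}
\end{equation}
\begin{enumerate}
\item[(i)] We have $f^\ell(p)=p$ and $f^r(q)=q$, and $R_Ef:=(f^\ell,f^r)$ on $[u,v]$ is a regular renormalization.
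\item[(ii)] $R_Ef$ determines $E$. In fact,
\begin{equation}\label{survivor}
E=\{x:\text{the orbit of $x$ misses }(u,v)\}.
\end{equation}
\item[(iii)] Every regular renormalization equals $R_Ef$ for some $E\in\E$.
\end{enumerate}
Thus $E\mapsto R_Ef$ is a bijection from $\E$ onto the regular renormalizations.
\end{theorem}

Call $f$ \emph{exceptional} if the orbit of $a$ or of $b$ avoids $c$ and is eventually periodic.

\begin{corollary}
If $f$ is not exceptional, then $E\mapsto R_Ef$ is a bijection from $\E$ onto all renormalizations that are first return maps.
\end{corollary}

\subsection*{Previous results}
Glendinning and Sparrow \cite{GS} studied renormalization through kneading invariants, and gave a combinatorial argument for the two periodic points $p,q$. Ding \cite[Theorem A]{D} introduced $E\mapsto R_Ef$ and claimed that it is a bijection onto \emph{all} renormalizations. The claim is repeated in \cite{DS1}. His argument for surjectivity has a gap: it uses a lemma about $R_Ef$ for a renormalization not yet known to have that form.

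Cholewa and Oprocha \cite{CO} showed that the claim is false, and their results are the best I know of. They give partial characterizations, and an algorithm that detects the renormalizations recoverable from the set \eqref{survivor}. Their paper works with a Cantor set extension of $f$, kneading sequences and decompositions of renormalizations, under the standing assumption $\inf f'>1$. They remark that a complete description in full generality ``may be a challenging problem''.

\subsection*{What is new}
The printed Theorem A is false, so it is not what we prove. Theorem~\ref{main} keeps its hypotheses, its direct assertion and its uniqueness assertion. It proves the existence assertion for every renormalization for which that assertion is true.

The correction is natural. Ding states that every renormalization is a first return map. This does not follow from his definition (Example~\ref{ex1}), but other authors make it part of the definition; see \cite[Definition 1.8]{W}.

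To my knowledge, the criterion and the proof of (iii) are new. The simplification is that we never construct $p$ and $q$ from $g$, and never analyse an itinerary. The set \eqref{survivor} yields a second renormalization. Compactness shows that its interval is covered by the forward images of $[u,v]$, and connectedness then shows that the two intervals are equal.

The arguments for (i) and (ii) follow Ding's ideas. The invariance check that opens the proof of (iii) is close to a lemma in \cite[\S2]{CO}. No outside result is used.

\section{Proof of Theorem \ref{main}}

Say that $f^n$ is \emph{unbroken} on an interval $V$ if $c\notin f^i(V)$ for $0\le i<n$. It is then continuous and strictly increasing on $V$. Each statement about the left side of $c$ has a mirror image, which we use freely.

\begin{lemma}\label{push}
{\rm(a)} Let $n\ge1$ and $a\le z<c$. Suppose that $f^n$ is unbroken on $[z,c)$ and $f^n(z)\ge z$. Then $f^n(x)>x$ on $(z,c-]$, and iterating $f^n$ carries each point of $(z,c)$ into $[c,f^n(c-))$.

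{\rm(b)} $f$ is onto.
\end{lemma}

\begin{proof}
(a) If $f^n(x)\le x$, then $f^n$ maps $(z,x)$ into itself, so no point of $(z,x)$ reaches $c$. This contradicts expansion. An $f^n$-orbit staying in $(z,c)$ would therefore increase to a fixed point in $(z,c-]$, and there is none.

(b) Otherwise $f(b)<f(a)$. Then each point has at most one preimage, and points of $(f(b),f(a))$ have none. The iterated preimages of $c$ form a single sequence, which stops on entering $(f(b),f(a))$. So they are not dense.
\end{proof}

Note that $f$ maps $(a,b)\setminus\{c\}$ into $(a,b)$. The next lemma assumes slightly less than complete invariance, for use in Section~\ref{BC}.

\begin{lemma}\label{gap}
Let $E$ be a closed set that meets $(a,b)$, omits $c$, and satisfies
\begin{equation}\label{weak}
x\in E\iff f(x)\in E\qquad\text{for }x\in(a,b)\setminus\{c\}.
\end{equation}
Then the quantities \eqref{data} are defined, $\ell,r>1$, and
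\[
f^\ell(p)=p,\qquad f^r(q)=q,\qquad p\le u<c<v\le q.
\]
The sets $f^i([p,c-])$, $0<i<\ell$, and $f^j([c+,q])$, $0<j<r$, miss $J=(p,q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{push}(a) with $n=1$ and $z=a$, and its mirror image, the orbit of a point of $E\cap(a,b)$ visits both sides of $c$. So $p$ and $q$ exist and lie in $E\cap(a,b)$. The orbit of $p$ stays in $E$, so $f^\ell$ is unbroken on $[p,c)$.

For $0<i\le\ell$, the open interval $V_i=f^i((p,c))$ misses $E$, while its left endpoint $f^i(p)$ lies in $E$. If $V_i$ meets $J$, it follows that $V_i\subset J$ and $f^i(p)=p$. Lemma~\ref{push}(a) then gives $c\in V_i$, so $i=\ell$. Hence $\overline{V_i}$ misses $J$ for $0<i<\ell$.

On the other hand $V_\ell$ contains $c$, so it does meet $J$. Hence $f^\ell(p)=p$ and $c<v\le q$. Finally, $\ell>1$ because $f(p)>p$. The right side is symmetric.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
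Let $E\in\E$. Then $c\notin E$, since otherwise $E$ would be dense. So the orbits of $c$ miss $E$. In particular $a,b\notin E$, and Lemma~\ref{gap} applies. Also $u,v\notin E$, so $[u,v]\subset J$. By Lemma~\ref{push}(a),
\begin{equation}\label{move}
x<f^\ell(x)\le v\ \text{ on }(p,c-],\qquad u\le f^r(x)<x\ \text{ on }[c+,q).
\end{equation}
Together with Lemma~\ref{gap}, this shows that $(f^\ell,f^r)$ is the first return map to $J$, maps $[u,v]$ into itself, and has no fixed point there. This proves (i). It also shows that
\begin{equation}\label{core}
\text{an orbit of $c$ meets $J$ only in the interval of $R_Ef$.}
\end{equation}
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Orbits in $E$ miss $(u,v)$. If $x\notin E$, take an interval neighbourhood $V$ of $x$ in $I\setminus E$. The interval $f^{N(V)}(V)$ contains $c$ and misses $E$, so it lies in $J$. By Lemma~\ref{push}(a), every point of $J$ reaches $(u,v)$.
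\end{proof}

The points that reach $c$ under $f$ are dense in $[u,v]$, and they also reach $c$ under the first return map. So $R_Ef$ is expanding, and by Lemma~\ref{push}(b) it is \emph{onto}.

\begin{proof}[Proof of {\rm(iii)}]
Let $g$ be a regular renormalization, with interval $[u,v]$. Let $F_n$ be the set of points that are in $(u,v)$ at some time $k\le n$. It is open in $I$, because an orbit cannot meet $c$ before it enters $(u,v)$. Put $E=I\setminus\bigcup_nF_n$.

Since $g(u)>u$ and $g(v)<v$, the map $g$ sends $[u,v]\setminus\{c\}$ into $(u,v)$. It sends $c$ to $u$ or $v$. So an orbit that meets $[u,v]$ meets $(u,v)$ infinitely often. Hence the closed set $E$ is completely invariant and misses $[u,v]$.

If $E\neq\emptyset$, let $G=R_Ef$ and let $K$ be its interval. If $E=\emptyset$, let $G=f$ and $K=I$. In both cases $K$ is a compact interval that misses $E$, and $G$ is the first return map to $K$ and is onto. We claim that $K=[u,v]$.

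First, $[u,v]\subset K$. This is trivial if $E=\emptyset$. Otherwise $[u,v]$ lies in the component $J$ of $I\setminus E$ containing $c$. Since $u$ and $v$ lie on orbits of $c$, \eqref{core} gives $u,v\in K$.

Second, $K\subset[u,v]$. By compactness, $K\subset F_n$ for some $n$. Since $G^n(K)=K$, each $x\in K$ is the end of an $f$-orbit segment that starts in $K$ and has at least $n$ steps. That segment passes through $(u,v)$. So $K$ is covered by $[u,v]$ and the sets \eqref{tower}. These sets are finitely many compact intervals disjoint from $[u,v]$. As $K$ is connected and contains $c$, we get $K\subset[u,v]$.

Thus $K=[u,v]\ne I$, and so $E\neq\emptyset$. Both $g$ and $R_Ef$ are the first return map to $K$, so they are equal.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let the renormalization $g$ be a first return map. By Lemma~\ref{push}(a), only $u$ or $v$ can be fixed by $g$. If $g(u)=u$, then the orbit of $a=f(c+)$ lands on the periodic point $u$ and never meets $c$. So $f$ is exceptional. The case $g(v)=v$ is symmetric.
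\end{proof}

\section{Neither condition can be dropped}

The first counterexamples to Theorem A are in \cite{CO}. The two below separate our two conditions and can be checked by hand. Take $c=0$ and
\[
f(x)=\beta x+b\quad(x<0),\qquad f(x)=\beta x+a\quad(x>0).
\]
In both examples $\beta>1$, so $f$ is expanding.

\begin{example}\label{ex1}
Let $\beta=1.1$ and $I=[-1,\,0.7]$. Exactly,
\begin{gather*}
[-0.4,\,0-]\to[0.26,\,0.7]\to[-0.714,\,-0.23]\to[-0.0854,\,0.447],\\
[0+,\,0.447]\to[-1,\,-0.5083]\to[-0.4,\,0.14087].
\end{gather*}
So $(f^3,f^2)$ is a renormalization on $[-0.4,\,0.447]$ without fixed points. It is not the first return map, because $f(-0.4)=0.26$. By Theorem~\ref{main}(i), it is not of the form $R_Ef$. All the inequalities involved are strict, so the printed Theorem A fails on an open set of parameters $(\beta,a,b)$.
\end{example}

\begin{example}\label{ex2}
Let $\beta=4/3$ and $I=[-57,55]$. Then
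\[
[-21,\,0-]\to[27,\,55]\to[-21,\,\tfrac{49}3],\qquad
[0+,\,\tfrac{49}3]\to[-57,\,-\tfrac{317}9]\to[-21,\,\tfrac{217}{27}].
\]
So $(f^2,f^2)$ is a renormalization on $[-21,\frac{49}3]$, and it is the first return map. It fixes $-21$, so it is not of the form $R_Ef$.
\end{example}

\section{Ding's Theorems B and C}\label{BC}

These two theorems of \cite{D} rest on Theorem A and also need correction \cite{CO,CO2}. We derive them for regular renormalizations. This section is not used in the proof of Theorem~\ref{main}.

\begin{lemma}\label{chain}
Let $E,\tilde E\in\E$, with data \eqref{data} marked accordingly.
\begin{enumerate}
\item[(a)] A periodic orbit that misses $E$ has period at least $\ell+r$.
\item[(b)] If $\tilde E\not\subset E$, then $E\subset\tilde E$, $[\tilde p,\tilde q]\subset(u,v)$, and $\tilde\ell,\tilde r\ge\ell+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{survivor} the orbit visits $[u,v]$. By \eqref{move}, from one visit to the next it moves right in $\ell$ steps or left in $r$ steps. To close up it must do both.

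(b) By \eqref{survivor}, $\tilde E$ meets $(u,v)$. By Lemma~\ref{push}(a) it does so on both sides of $c$. Hence $[\tilde p,\tilde q]\subset(u,v)$, and \eqref{survivor} gives $E\subset\tilde E$. Now apply (a) to the orbits of $\tilde p$ and $\tilde q$.
\end{proof}

So $\E$ is a chain along which $\ell$ and $r$ strictly increase. Write it as
\[
E_1\subsetneq E_2\subsetneq\cdots,
\]
with $m$ terms, where $0\le m\le\infty$. Let $g_i=R_{E_i}f$, with interval $K_i$ and data $p_i,q_i,\ell_i,r_i$. Put $E_0=\emptyset$, $g_0=f$ and $K_0=I$. By Theorem~\ref{main}, the $g_i$ with $i\ge1$ are all the regular renormalizations of $f$. The first one is \emph{minimal}, that is, it has the smallest return times.

The maps $f$ and $g_i$ have the same first return map to any subinterval of $K_i$ around $c$. Suppose that a half of this subinterval has constant return time for one of the two maps. It avoids $c$ until it returns, so its points follow the same branches, and its return time is constant for the other map too. Hence the regular renormalizations of $g_i$ are the $g_j$ with $j>i$. In Ding's notation, $g_i=R^if$ and $f$ is exactly $m$ times renormalizable, where $R$ now means the minimal regular renormalization.

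Call $g_i$ \emph{periodic} if $p_i$ and $q_i$ lie on the same orbit. Write $S'$ for the set of accumulation points of $S$, and put
\[
T_i=\bigcup_{n\ge0}f^n(K_i),\qquad
\alpha(x)=\bigcap_{n\ge0}\overline{\bigcup_{k\ge n}f^{-k}(x)}.
\]

\begin{theorem}\label{second}
Let $i$ denote an integer with $1\le i\le m$.
\begin{enumerate}
\item[(a)] $\alpha(x)=E_i$ if and only if $x\in T_{i-1}\setminus T_i$. In particular, $E_i=\alpha(p_i)$.
\item[(b)] If $g_i$ is periodic, then $E_i'=E_{i-1}$. Otherwise $E_i$ is a Cantor set.
\item[(c)] Let $O$ be any periodic orbit of smallest period, and $D=\overline{\bigcup_{n\ge0}f^{-n}(O)}$. If $m\ge1$, then $D=E_1$, so $R_Df$ is the minimal regular renormalization. In that case $D=O$ if $R_Df$ is periodic, and $D$ is a Cantor set if it is not.
\item[(d)] Suppose that $f$ is not exceptional, which is automatic if $m=\infty$. Then $\alpha(x)=I$ if and only if $x\in\bigcap_{j\ge0}T_j$. In particular, $D=I$ if and only if $m=0$.
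\end{enumerate}
\end{theorem}

So for non-exceptional maps, the conclusions of Theorems A, B and C all hold once ``renormalization'' means a first return map. We need one more lemma.

\begin{lemma}\label{upgrade}
Let $S\ne\emptyset,I$ be a closed set that satisfies \eqref{weak} and $f(S\setminus\{c\})\subset S$. If $S$ lies in some $E_i$, or if $f$ is not exceptional, then $S\in\E$.
\end{lemma}

\begin{proof}
By \eqref{weak} and expansion, $c\notin S$. It suffices to show that $f(a),f(b)\notin S$, since then $a,b\notin S$ and \eqref{weak} gives complete invariance. This is clear if $S\subset E_i$.

Suppose that $f(a)\in S$. Then the orbit of $a$ avoids $c$. Either $f(a)=a$, or $S$ meets $(a,b)$ and Lemma~\ref{gap} applies to $S$. In the second case $u=f^{r-1}(a)$ lies in $S\cap[p,c)$, so it is the periodic point $p$. Either way $f$ is exceptional. The case $f(b)\in S$ is symmetric.
\end{proof}

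The map $f$ is continuous off $c$, and is a local homeomorphism on $(a,b)\setminus\{c\}$. So the closed sets $\alpha(x)$ and $E_i'$ have both invariance properties required in Lemma~\ref{upgrade}.

\begin{proof}[Proof of Theorem~\ref{second}]
We start with an attractor--repeller argument (compare \cite{DS2}). For every index $j\ge0$,
\begin{equation}\label{dual}
\alpha(x)\subset E_j\iff x\notin T_j .
\end{equation}
If $x\in T_j$, then $x$ has preimages of arbitrarily high order in $K_j$, because $g_j$ is onto. So $\alpha(x)$ meets $K_j$, which misses $E_j$. Conversely, let $x\notin T_j$ and $y\notin E_j$. By \eqref{survivor}, some iterate maps a neighbourhood of $y$ into $K_j$. All later images of that neighbourhood lie in $T_j$ and so omit $x$. Hence $y\notin\alpha(x)$.

(a) This follows from \eqref{dual} and Lemma~\ref{upgrade}. For the last assertion, $p_i$ lies in $K_{i-1}\cap E_i$, and $E_i$ misses $T_i$.

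(b) By Lemma~\ref{upgrade}, $E_i'=E_j$ for some $0\le j\le i$. If $i\ge2$, the successive preimages of $p_i$ under $f^{\ell_{i-1}}$ in $(p_{i-1},c)$ decrease to $p_{i-1}$, by \eqref{move}. So $p_{i-1}\in E_i'\setminus E_{i-2}$. Thus in all cases $j$ is $i-1$ or $i$. Since $p_i\in E_i\setminus E_{i-1}$, we have $j=i-1$ exactly when $p_i$ is isolated in $E_i$.

Now $p_i$ is isolated from the right and $q_i$ from the left. If $q_i=f^n(p_i)$, then $p_i$ is isolated, since $f^n$ is an increasing homeomorphism near $p_i$ that preserves $E_i$. Conversely, suppose that an interval $V=(y,p_i)$ misses $E_i$, and let $n=N(V)$. The interval $f^n(V)$ contains $c$, misses $E_i$, and has right endpoint $f^n(p_i)\in E_i$. So $f^n(p_i)=q_i$.

Hence $j=i-1$ exactly when $g_i$ is periodic. Otherwise $E_i$ is perfect. It misses the dense set of preimages of $c$, so it is a Cantor set.

(c) For $x\in O$ we have $D=\alpha(x)$, since $x$ is periodic. The period of $p_1$ is less than $\ell_1+r_1$, so Lemma~\ref{chain}(a) gives $O\subset E_1\subset T_0\setminus T_1$. By (a), $D=E_1$. If $g_1$ is periodic, then $E_1$ is finite by (b). So $f$ permutes $E_1$, whence $f^{-1}(O)=O$ and $D=O$. Otherwise $D$ is a Cantor set by (b).

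(d) The equivalence follows from \eqref{dual} and Lemma~\ref{upgrade}. If $f$ is exceptional, the periodic orbit on which $a$ or $b$ lands misses every $E_i$. By Lemma~\ref{chain}(a) its period bounds all the $\ell_i$, so $m<\infty$.
\end{proof}

The hypothesis in (d) cannot be dropped. In Example~\ref{ex2}, the orbit $\{-21,27\}$ has period $2$ and contains $f(a)$, so Lemma~\ref{chain}(a) forces $m=0$. But no orbit starting in $[-21,\frac{49}3]$ reaches $20$, so $\alpha(20)\ne I$.

\end{document}
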